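\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A bandwidth theorem for digraphs]{A bandwidth theorem for digraphs with large minimum semidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an oriented graph on $n$ vertices with bounded degree and bandwidth $o(n)$. We show that if $H$ has oriented chromatic number at most $r$, then every digraph on $n$ vertices with minimum semidegree $(1-1/r+o(1))n$ contains $H$. This extends the bandwidth theorem of B\"ottcher, Schacht and Taraz to digraphs. We also show that $(1/2+o(1))n$ suffices if every cycle of $H$ has as many forward edges as backward edges. Both bounds are asymptotically tight.
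\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices has \emph{bandwidth} at most $b$ if its vertices can be labelled $1,\dots,n$ so that $|i-j|\le b$ for every edge $ij$. For (di)graphs $G$ and $F$, an \emph{$F$-factor} in $G$ is a set of vertex disjoint copies of $F$ that covers $V(G)$.

A minimum degree of about $(1-1/r)n$ forces many spanning subgraphs in an $n$-vertex graph, including a $K_r$-factor~\cite{HS}, an $F$-factor for any fixed $r$-colourable $F$~\cite{AY}, and the $(r-1)$th power of a Hamilton cycle~\cite{KSS}. The bandwidth theorem, conjectured by Bollob\'as and Koml\'os, contains the asymptotic forms of all these results.

\begin{theorem}[B\"ottcher, Schacht and Taraz~\cite{BST}]\label{thm:BST}
For all $r,\Delta\ge 2$ and $\ep>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Every $n$-vertex graph with minimum degree at least $(1-1/r+\ep)n$ contains every $r$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
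\end{theorem}

In this paper we consider the corresponding problem for digraphs. A \emph{digraph} has no loops and at most one edge in each direction between two vertices. It is an \emph{oriented graph} if it has no pair of opposite edges. The \emph{minimum semidegree} $\delta^0(G)$ is the smallest of all the indegrees and outdegrees in $G$. The maximum degree, bandwidth and chromatic number of an oriented graph are those of its underlying graph.

For digraphs, thresholds have been found for several particular families. Ghouila-Houri~\cite{GH} showed that $\delta^0(G)\ge n/2$ forces a directed Hamilton cycle. Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} extended the Hajnal--Szemer\'edi theorem to transitive tournaments. Treglown~\cite{Tr15} proved that, for large $n$ divisible by $r$, the condition $\delta^0(G)\ge(1-1/r)n$ forces a $T$-factor for every tournament $T$ on $r$ vertices. Mycroft and Naia~\cite{MN} showed that semidegree $(1/2+o(1))n$ forces all spanning oriented trees of bounded degree, and Kathapurkar and Montgomery~\cite{KM} allowed degrees up to $cn/\log n$. Recently Molla and Treglown~\cite{MT} studied $F$-factors in digraphs. Among other results, they found the asymptotic threshold when $F$ is an oriented cycle that is odd or has equally many forward and backward edges. However, we are not aware of an analogue of Theorem~\ref{thm:BST} in this setting.

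Theorem~\ref{thm:BST} becomes false if one simply orients the guest graph and replaces degree by semidegree (see Example~\ref{ex:wild}). The colouring has to respect the directions. A \emph{homomorphism} $H\to F$ of digraphs is a map $V(H)\to V(F)$ that sends edges to edges, preserving direction. The \emph{oriented chromatic number} $\chi_o(H)$ is the least order of a tournament to which $H$ has a homomorphism; see~\cite{Sop} for a survey. Our main result asymptotically determines the semidegree threshold in terms of this parameter.

\begin{theorem}\label{thm:main}
For all $r,\Delta\ge2$ and $\ep>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be an oriented graph on $n$ vertices with maximum degree at most $\Delta$, bandwidth at most $\beta n$ and $\chi_o(H)\le r$. If $G$ is a digraph on $n$ vertices and
\[
\delta^0(G)\ge\left(1-\frac1r+\ep\right)n,
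\]
then $G$ contains $H$.
\end{theorem}

The constant $1-1/r$ is best possible for every $r$ (Example~\ref{ex:tight}). Theorem~\ref{thm:main} implies Theorem~\ref{thm:BST} and the asymptotic form of Treglown's theorem.

Moreover, for a natural class of oriented graphs we obtain a better bound than the oriented chromatic number suggests. Call $H$ \emph{balanced} if every cycle of its underlying graph has equally many forward and backward edges. Oriented trees are balanced. So is the directed grid on $[\ell]^k$, in which each edge increases one coordinate by one. Such graphs can have $\chi_o(H)=3$, and then Theorem~\ref{thm:main} requires semidegree $(2/3+\ep)n$.

\begin{theorem}\label{thm:balanced}
For all $\Delta\ge2$ and $\ep>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be a balanced oriented graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$. If $G$ is a digraph on $n$ vertices and $\delta^0(G)\ge(1/2+\ep)n$, then $G$ contains $H$.
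\end{theorem}

Two disjoint complete digraphs show that the constant $1/2$ is best possible for every connected $H$. Planar graphs of bounded degree have bandwidth $O(n/\log n)$~\cite{BPTW}, so Theorem~\ref{thm:balanced} extends the result on bounded degree trees to all balanced planar oriented graphs of bounded degree.

Both proofs have two parts. We first use linear programming duality to find a random homomorphism from $H$ to the reduced digraph of $G$ under which almost every vertex has a uniformly distributed image. We then turn it into an embedding by a greedy algorithm followed by absorption. The blow-up lemma is not needed. Reducing an embedding problem to a fractional tiling problem and a connectivity problem is a familiar strategy for graphs (see Lang and Sanhueza-Matamala~\cite{LSM}). There one may permute the colour classes of $H$ among the vertices of a clique. The vertices of a tournament are not interchangeable, so we control the image of each colour class separately.

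In Section~\ref{sec:col} we compare the ordinary and oriented chromatic numbers and give the extremal examples. The random homomorphisms are constructed in Section~\ref{sec:lin}. In Section~\ref{sec:abs} we prove an embedding lemma and deduce Theorem~\ref{thm:main}. Section~\ref{sec:bal} contains the proof of Theorem~\ref{thm:balanced}, and Section~\ref{sec:conc} lists some open questions.

\section{Oriented colourings and spanning subgraphs}\label{sec:col}

Given a proper $r$-colouring of a graph, directing every edge towards its larger colour gives an orientation with oriented chromatic number at most $r$. Replacing each edge of the host graph by two opposite edges then shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:BST}. The usual extremal graph carries over in the same way.

\begin{example}\label{ex:tight}
Let $T$ be a tournament on $r\ge2$ vertices and let $n\ge 2r$ be divisible by $r$. There is a digraph $G$ on $n$ vertices with $\delta^0(G)=(1-1/r)n-1$ and no $T$-factor.
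\end{example}

\begin{proof}
Take independent sets of sizes $n/r+1,n/r-1,n/r,\dots,n/r$, with all edges in both directions between different sets. Each copy of $T$ has at most one vertex in the first set.
\end{proof}

The pairs of vertices of $G$ that are joined in both directions form a graph of minimum degree at least $2\delta^0(G)-n$. Applying Theorem~\ref{thm:BST} to this graph gives a bound in terms of the ordinary chromatic number.

\begin{observation}\label{obs:double}
Theorem~\ref{thm:main} holds with $\chi(H)\le r$ in place of $\chi_o(H)\le r$, provided that $\delta^0(G)\ge(1-\frac1{2r}+\ep)n$.
\end{observation}

The loss of the factor $2$ here cannot be avoided.

\begin{example}\label{ex:wild}
For all $r\ge2$ and $0<\ep<1/2$ there is an $r$-partite oriented graph $F$ with the following property. For all large $n$ divisible by $|F|$, some $n$-vertex digraph $G$ with $\delta^0(G)\ge(1-\frac1{2r}-\ep)n$ has no $F$-factor.
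\end{example}

\begin{proof}
Let $K$ be the orientation of $K_{4,16}$ in which the out-neighbourhoods of the $16$ vertices are all the subsets of the other $4$. Orient the complete $r$-partite graph with parts of size $s$ uniformly at random. Two subsets of different parts, each of size at least $\ep s/r$, span $\Omega(s^2)$ edge disjoint copies of $K_{4,16}$. So they span no copy of $K$ with probability $e^{-\Omega(s^2)}$. There are at most $4^{rs}$ such pairs, and every set of at least $(1+\ep)s$ vertices contains one. Hence for large $s$ there is an orientation $F$ in which every set of at least $(1+\ep)s$ vertices spans a copy of $K$.

Let $G$ have parts $V_1,\dots,V_r$, where $|V_1|=\lceil(1+\ep)n/r\rceil$ and the others are as equal as possible. Join different parts in both directions. On $V_i$ place a tournament of minimum semidegree at least $|V_i|/2-1$ whose out-neighbourhoods are intervals in a cyclic order. (For odd order, join each vertex to the next half of the vertices; for even order, delete a vertex from such a tournament.) A cyclic interval cannot contain precisely the first and third of four points, so $G[V_1]$ has no copy of $K$. Thus $n/(rs)$ copies of $F$ cover fewer than $(1+\ep)n/r$ vertices of $V_1$. Finally, $\delta^0(G)\ge n-|V_1|/2-1$.
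\end{proof}

We record two special cases of Theorem~\ref{thm:main}. For $n$ divisible by $k+1$, call an orientation of the $k$th power of the cycle $v_1\dots v_n$ \emph{periodic} if whether an edge $v_iv_j$ points from $v_i$ to $v_j$ depends only on the ordered pair of residues of $i$ and $j$ modulo $k+1$. Such an orientation has bandwidth at most $2k$ and oriented chromatic number $k+1$.

\begin{corollary}\label{cor:special}
Fix $\ep>0$, an integer $k\ge1$ and an oriented graph $F$. Let $G$ be a digraph on $n$ vertices, with $n$ sufficiently large.
\begin{enumerate}[label=\rm(\roman*)]
\item If $|F|$ divides $n$ and $\delta^0(G)\ge(1-1/\chi_o(F)+\ep)n$, then $G$ has an $F$-factor.
\item If $k+1$ divides $n$ and $\delta^0(G)\ge(\frac{k}{k+1}+\ep)n$, then $G$ contains every periodic orientation of the $k$th power of a Hamilton cycle.
\end{enumerate}
\end{corollary}

\section{Linear programming and random homomorphisms}\label{sec:lin}

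Let $r\ge2$ and $\gamma>0$, and let $R$ be a digraph on $t$ vertices. We call a subset of $V(R)$ \emph{large} if it has at least $(1-1/r+\gamma)t$ elements. We call $R$ \emph{$(r,\gamma)$-dense} if all its in- and out-neighbourhoods are large. Taking complements gives the following.

\begin{fact}\label{fact:large}
The intersection of at most $r$ large sets has at least $\gamma t$ elements.
\end{fact}

A \emph{type} is a pair $A=(A^+,A^-)$ of large sets. Given a homomorphism $f:H\to R$, a vertex $x$ of $H$ \emph{fits} $A$ if $f(N^+(x))\subseteq A^+$ and $f(N^-(x))\subseteq A^-$. For a vertex or a set of vertices $P$, we write $N[P]$ for $P$ together with all its neighbours in the underlying graph. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\subsection{Linear programming}
The first lemma is a weighted form of the fractional multipartite Hajnal--Szemer\'edi theorem (see Lo and Markstr\"om~\cite{LM}). We include a short proof.

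\begin{lemma}\label{lem:LP}
Let $F$ be an oriented graph with maximum degree at most $r-1$, and let $R$ be a digraph. For each $i\in V(F)$, let $\mu_i$ be a probability distribution on $V(R)$ under which every in- and out-neighbourhood has measure greater than $1-1/r$. Then there is a random homomorphism $\phi:F\to R$ such that $\phi(i)$ has distribution $\mu_i$ for every $i$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma there are functions $w_i:V(R)\to\mathbb R$ such that
\begin{equation}\label{eq:farkas}
\sum_i w_i(\phi(i))>\sum_i\EE_{\mu_i}w_i\qquad\text{for every homomorphism }\phi:F\to R.
\end{equation}
For $u\in[0,1]$, let $q_i(u)$ be the least value $a$ of $w_i$ with $\mu_i(\{w_i\le a\})\ge u$. Then $q_i$ is non-decreasing and $\int_0^1q_i(u)\,du=\EE_{\mu_i}w_i$.

Take an ordering of $V(F)$, and let $b(i)$ be the number of neighbours of $i$ that precede it. We construct a homomorphism $\phi$ in this order, choosing $\phi(i)$ from the set $\{w_i\le q_i(b(i)/r)\}$. This set is non-empty and has $\mu_i$-measure at least $b(i)/r$. Each earlier neighbour of $i$ excludes measure less than $1/r$, so a choice is always available.

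If the ordering is uniformly random, then $b(i)$ is uniform on $\{0,\dots,\deg(i)\}$. As $\deg(i)\le r-1$ and $q_i$ is non-decreasing,
\[
\EE\, w_i(\phi(i))\le\frac1r\sum_{j=0}^{r-1}q_i(j/r)\le\EE_{\mu_i}w_i.
\]
Summing over $i$ contradicts~\eqref{eq:farkas}.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $F$ be an oriented graph on $k$ vertices with maximum degree at most $r-1$, and let $R$ be an $(r,\gamma)$-dense digraph on $t$ vertices. There is a random homomorphism $\phi:F\to R$ such that, for all $i\in V(F)$, all $X\in V(R)$ and all types $A$,
\[
\PP(\phi(i)=X)=\frac1t\qquad\text{and}\qquad\PP(\phi(i)=X\text{ and $i$ fits }A)\ge\frac{\gamma^k}{t}.
\]
\end{corollary}

\begin{proof}
Give each homomorphism $F\to R$ weight $\gamma t^{-k}$. Let $a\le\gamma$ be the total weight, and let $a_i(X)\le\gamma/t$ be the weight of those that send $i$ to $X$. Then $\mu_i(X):=(1/t-a_i(X))/(1-a)$ is a probability distribution. The complement of a large set has $\mu_i$-measure at most $(1/r-\gamma)/(1-\gamma)<1/r$. Add $1-a$ times the distribution given by Lemma~\ref{lem:LP} to our weights. In the resulting probability distribution each $\phi(i)$ is uniform, and every homomorphism has probability at least $\gamma t^{-k}$.

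Now set $\phi(i)=X$ and choose the other images one at a time, so that $i$ fits $A$. Each image must lie in at most $r-1$ neighbourhoods and at most one of $A^+$ and $A^-$. By Fact~\ref{fact:large} this produces at least $(\gamma t)^{k-1}$ homomorphisms.
\end{proof}

\subsection{Moving between homomorphisms}
A \emph{chain of length $s$} is a sequence $\psi_0,\dots,\psi_s$ of homomorphisms $F\to R$ in which consecutive terms differ on at most one vertex. The next proof is the standard recolouring argument for degenerate graphs~\cite{DFFV}.

\begin{lemma}\label{lem:chain}
Let $F$ be an oriented graph on $[k]$ in which each vertex has at most $r-1$ smaller neighbours, and let $R$ be $(r,\gamma)$-dense. Any two homomorphisms $\phi,\psi:F\to R$ are joined by a chain of length at most $2^k-1$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k>1$, induction gives a chain of length at most $2^{k-1}-1$ between the restrictions of $\phi$ and $\psi$ to $[k-1]$. Start from $\phi$ and follow this chain. Before each step, move the image of $k$ to a vertex that extends both the current term and the next one. Such a vertex has to lie in at most $r$ neighbourhoods, so it exists by Fact~\ref{fact:large}. At the end, move the image of $k$ to $\psi(k)$.
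\end{proof}

Small bandwidth lets us follow a chain while using few vertices of $H$. In the next lemma $F$ may be infinite.

\begin{lemma}\label{lem:glue}
Let $1/n\ll\beta\ll1/\ell,1/s$, and let $H$ be an oriented graph on $n$ vertices with bandwidth at most $\beta n$. There are disjoint sets $Q_1,\dots,Q_\ell$, each of size at most $2n/\ell$ and together covering all but at most $n/\ell$ vertices of $H$, with the following property.

Let $g:H\to F$ and $\phi_1,\dots,\phi_\ell:F\to R$ be homomorphisms of digraphs. Suppose that $\phi_j$ and $\phi_{j+1}$ are joined by a chain of length at most $s$ for each $j<\ell$. Then there is a homomorphism $f:H\to R$ that agrees with $\phi_j\circ g$ on $N[Q_j]$ for every $j$.
\end{lemma}

\begin{proof}
Cut the bandwidth order into intervals: long intervals $Q_1,\dots,Q_\ell$ of sizes as equal as possible, with $s+1$ short intervals of size $\lceil\beta n\rceil$ between $Q_j$ and $Q_{j+1}$ for each $j<\ell$. The size conditions hold, and every edge lies within one interval or between two consecutive ones.

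By repeating terms, we may assume that each chain has length exactly $s$. Assign $\phi_j$ to $Q_j$, and assign the $s+1$ terms of the $j$th chain, in order, to the short intervals following $Q_j$. Put $f(x):=\psi(g(x))$, where $\psi$ is assigned to the interval containing $x$. The intervals next to $Q_j$ are assigned $\phi_j$, so $f=\phi_j\circ g$ on $N[Q_j]$.

Let $xy$ be an edge of $H$, and let $\psi$ and $\psi'$ be assigned to its ends. As $g(x)\ne g(y)$, the maps $\psi$ and $\psi'$ agree on at least one of $g(x)$ and $g(y)$. So $f$ coincides on $\{x,y\}$ with $\psi\circ g$ or with $\psi'\circ g$, and $f(x)f(y)$ is an edge of $R$.
\end{proof}

\subsection{Scattered homomorphisms}
Let $H$ have $n$ vertices and let $R$ be an $(r,\gamma)$-dense digraph on $t$ vertices. A random homomorphism $f:H\to R$ is \emph{$(c,\zeta)$-scattered} if there are fixed disjoint sets $P_1,\dots,P_M\subseteq V(H)$ such that
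\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} each $P_j$ has size at most $\zeta n$, and at most $\zeta n$ vertices lie in no $P_j$;
\item\label{S2} the restrictions of $f$ to $N[P_1],\dots,N[P_M]$ are independent;
\item\label{S3} for all $x\in\bigcup_jP_j$, all $X\in V(R)$ and all types $A$, we have $\PP(f(x)=X)=1/t$ and $\PP(f(x)=X\text{ and $x$ fits }A)\ge c/t$.
\end{enumerate}

\begin{lemma}\label{lem:scatter}
Let $F$ be an oriented graph on $k$ vertices with maximum degree at most $r-1$, and let $1/n\ll\beta\ll\zeta,1/k$. Let $H$ be an oriented graph on $n$ vertices with bandwidth at most $\beta n$ and a homomorphism $g:H\to F$. Then $H$ has a $(\gamma^k,\zeta)$-scattered random homomorphism to every $(r,\gamma)$-dense digraph $R$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil2/\zeta\rceil$ and $s:=2^k$. Take independent copies $\phi_1,\dots,\phi_\ell$ of the random homomorphism in Corollary~\ref{cor:uniform}. By Lemma~\ref{lem:chain} we may apply Lemma~\ref{lem:glue} to obtain $f$. The sets $P_j:=Q_j$ satisfy \ref{S1} and \ref{S2}. If $x\in Q_j$ and $g(x)$ fits $A$ under $\phi_j$, then $x$ fits $A$ under $f$. So \ref{S3} follows from Corollary~\ref{cor:uniform}.
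\end{proof}

\section{Absorption and the proof of Theorem~\ref{thm:main}}\label{sec:abs}

\subsection{An embedding lemma}
For disjoint vertex sets $X,Y$ in a digraph, the \emph{density} of $(X,Y)$ is the number of edges from $X$ to $Y$ divided by $|X||Y|$. The pair is \emph{$\sigma$-regular} if its density differs by less than $\sigma$ from that of $(X',Y')$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|>\sigma|X|$ and $|Y'|>\sigma|Y|$. We use the regularity lemma of Alon and Shapira~\cite{AS}, in the degree form stated in~\cite{DHLMPT}.

\begin{lemma}\label{lem:reg}
For every $\sigma\in(0,1)$ there exist $t_1$ and $n_0$ such that the following holds. For every $d\in[0,1]$ and every digraph $G$ on $n\ge n_0$ vertices, there are a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $t\le t_1$ and a spanning subdigraph $G'$ of $G$ such that
\begin{itemize}
\item $|V_0|\le\sigma n$, and $V_1,\dots,V_t$ have equal size and are independent in $G'$;
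\item $d^\pm_{G'}(v)>d^\pm_G(v)-(d+\sigma)n$ for every vertex $v$ and both signs;
\item for distinct $i,j\in[t]$, the pair $(V_i,V_j)$ is $\sigma$-regular in $G'$, with density $0$ or at least $d$.
\end{itemize}
\end{lemma}

The \emph{reduced digraph} has the \emph{clusters} $V_1,\dots,V_t$ as its vertices and the pairs of density at least $d$ in $G'$ as its edges.

The next lemma uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. An uncovered vertex of $G$ takes over the role of a vertex already in use, which is thereby freed to fill a gap in the embedding. Switches of this kind were used by B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, and for trees in digraphs in~\cite{KM}.

\begin{lemma}\label{lem:embed}
Let $r,\Delta\ge2$ and $1/n\ll\zeta\ll\gamma,c,1/\Delta,1/r$. Let $H$ be an oriented graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\zeta n$. Suppose that $H$ has a $(c,\zeta)$-scattered random homomorphism to every $(r,\gamma)$-dense digraph. Then every $n$-vertex digraph $G$ with $\delta^0(G)\ge(1-1/r+2\gamma)n$ contains $H$.
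\end{lemma}

\begin{proof}
Choose constants with
\[
\zeta\ll\xi\ll1/t_1\ll\sigma\ll\eta\ll\alpha\ll d\ll\gamma,c,1/\Delta,1/r,
\]
and put $\lambda:=(d/2)^\Delta$. Apply Lemma~\ref{lem:reg} to $G$. Let $R$ be the reduced digraph and let $m$ be the size of the clusters, so $(1-\sigma)n\le mt\le n$. A vertex of a cluster $X$ has at least $(1-1/r+2\gamma-d-2\sigma)n$ out-neighbours in $G'-V_0$, and these all lie in clusters of $N^+_R(X)$. The same holds for in-neighbours, so $R$ is $(r,\gamma)$-dense.

For $v\in V(G)$, let $A^\pm(v)$ be the set of clusters $X$ with $|N_G^\pm(v)\cap X|\ge dm$. Since $d_G^\pm(v)\le|A^\pm(v)|m+dn+\sigma n$, the pair $A(v):=(A^+(v),A^-(v))$ is a type.

Identify $V(H)$ with $[n]$ in the bandwidth order, and let $B:=[\lfloor\alpha n\rfloor]$. Distances in $H$ refer to the underlying graph. Greedily choose a set $J\subseteq[\lfloor\alpha n/2\rfloor]$ of at least $\alpha n/(3\Delta^5)$ vertices at pairwise distance at least $5$. Every vertex within distance $2$ of $J$ lies in $B$. Also choose an independent set $I$ of $\lceil\eta n\rceil$ vertices, all greater than $n/2$. Then $I\cup J$ is independent. We will embed $H-I$ first, and then use $J$ to insert $I$.

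\begin{claim}\label{cl:f}
There is a homomorphism $f:H\to R$ such that, for every cluster $X$,
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} $|f^{-1}(X)\setminus I|\le(1-\eta/2)m$;
\item\label{F2} $|f^{-1}(X)\cap I|\le2\eta m$ and $|f^{-1}(X)\cap B|\le2\alpha m$;
\item\label{F3} for every type $A$, at least $\alpha^2m$ vertices of $f^{-1}(X)\cap J$ fit $A$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f$ be $(c,\zeta)$-scattered. Consider one of the quantities in the claim, counting only vertices of $\bigcup_jP_j$. By \ref{S2} it is a sum of independent random variables, the $j$th of which lies in $[0,|P_j|]$. By \ref{S1} its variance is at most $\zeta n^2$. By Chebyshev's inequality, it differs from its mean by more than $\xi n$ with probability at most $\zeta/\xi^2$. There are at most $(3+4^t)t$ such quantities, so there is an outcome in which this happens for none of them.

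For this outcome, \ref{S1} and \ref{S3} give $|f^{-1}(X)\cap S|\le|S|/t+2\xi n$ for each $S\in\{V(H)\setminus I,I,B\}$. They also show that the count in \ref{F3} is at least $c|J|/t-2\xi n$. The claim follows from the choice of constants.
\end{proof}

Fix such an $f$. Let $x,y$ be adjacent in $H$ and let $u\in V(G)$. Write $N_{xy}(u)$ for $N^+_{G'}(u)$ if the edge points from $x$ to $y$, and for $N^-_{G'}(u)$ otherwise. Regularity gives the following.
\begin{enumerate}[label=(R)]
\item\label{R} If $C\subseteq f(y)$ and $|C|>\sigma m$, then all but at most $\sigma m$ vertices $u\in f(x)$ satisfy $|N_{xy}(u)\cap C|\ge d|C|/2$.
\end{enumerate}

For $x\in J$, a \emph{placement} of $x$ is an embedding $\pi$ of $H[N[x]]$ into $G'$ such that $\pi(y)\in f(y)$ for all $y\in N[x]$, and every $z$ at distance exactly $2$ from $x$ satisfies
\begin{equation}\label{eq:place}
\Big|f(z)\cap\bigcap_{y\in N(z)\cap N[x]}N_{yz}(\pi(y))\Big|\ge(d/2)^{|N(z)\cap N[x]|}\,m.
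\end{equation}
Let $\mathcal C$ be the family of sets of size at least $\lambda m$ obtained by intersecting a cluster with at most $\Delta$ in- or out-neighbourhoods of $G'$. Thus $|\mathcal C|\le t(2n+1)^\Delta$. For $v\in V(G)$ and $C\in\mathcal C$, a placement $\pi$ of $x$ \emph{absorbs} $(v,C)$ if
\[
\pi(x)\in C,\qquad\pi(N_H^+(x))\subseteq N_G^+(v)\qquad\text{and}\qquad\pi(N_H^-(x))\subseteq N_G^-(v).
\]

\begin{claim}\label{cl:abs}
There are a set $J'\subseteq J$ and placements of the vertices of $J'$, with disjoint images, such that every pair $(v,C)\in V(G)\times\mathcal C$ is absorbed by more than $2\eta m$ of them.
\end{claim}

\begin{proof}
Consider the vertices $x\in J$ in turn. Choose $\pi(y)\in f(y)$ uniformly and independently for all $y\in N[x]$. If $\pi$ is a placement whose image avoids the placements kept so far, keep it and add $x$ to $J'$. Otherwise discard it.

Fix $(v,C)$, where $C$ lies in the cluster $X$. Let $x\in f^{-1}(X)\cap J$ fit $A(v)$, and condition on all choices made before $x$. We count the placements of $x$ that would be kept and would absorb $(v,C)$. Give $x$ the candidate set $C$, and give each $y\in N_H^\pm(x)$ the candidate set $f(y)\cap N_G^\pm(v)$. Remove from these sets the images of the placements kept so far. By \ref{F2}, each set still has size at least $\lambda m-2\alpha m\ge\lambda m/2$. Give each $z$ at distance $2$ from $x$ the candidate set $f(z)$.

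Now embed the vertices of $N[x]$ one by one into their candidate sets. When $y$ is sent to $u$, intersect the candidate set of each unembedded neighbour $z$ of $y$ with $N_{yz}(u)$. We require that $u$ is new and that each of these sets keeps at least a $d/2$ fraction of its elements. All candidate sets then have size at least $\lambda^2m/2$ throughout. By \ref{R}, each step offers at least $\lambda^2m/2-\Delta\sigma m-\Delta\ge\lambda^2m/4$ choices, and every outcome satisfies~\eqref{eq:place}. So, with conditional probability at least $p:=(\lambda^2/4)^{\Delta+1}$, we keep a placement of $x$ that absorbs $(v,C)$.

By \ref{F3}, the number of kept placements absorbing $(v,C)$ stochastically dominates a binomial random variable with parameters $\lceil\alpha^2m\rceil$ and $p$. By Chernoff's bound it is at least $p\alpha^2m/2>2\eta m$, except with probability at most $e^{-p\alpha^2m/8}$. A union bound over the polynomially many pairs $(v,C)$ proves the claim.
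\end{proof}

There are no edges between different sets $N[x]$ with $x\in J'$. So these placements together form an embedding $\pi$ of $H[N[J']]$.

\begin{claim}\label{cl:greedy}
The map $\pi$ extends to an embedding of $H-I$ into $G'$ such that, for every $z\in I$, the set $f(z)\cap\bigcap_{y\in N(z)}N_{yz}(\pi(y))$ belongs to $\mathcal C$.
\end{claim}

\begin{proof}
We embed the remaining vertices $z$ of $H-I$ in increasing order, always with $\pi(z)\in f(z)$. Each unembedded vertex $z$ receives a base set $S(z)$. If $z\in B\cup I$, let $S(z):=f(z)$. Otherwise no vertex of $N[z]$ has been embedded yet, and we let $S(z)$ be the set of vertices of $f(z)$ that are unused just before the first vertex of $N[z]$ is embedded. By \ref{F1}, we always have $|S(z)|\ge\eta m/2$.

Once $S(z)$ is defined, let $C(z)$ be its intersection with the sets $N_{yz}(\pi(y))$ over all embedded neighbours $y$ of $z$. We maintain the inequality
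\begin{equation}\label{eq:inv}
|C(z)|\ge(d/2)^{e(z)}|S(z)|
\end{equation}
for unembedded $z$, where $e(z)$ is the number of embedded neighbours of $z$. It holds at the start by~\eqref{eq:place}: an unembedded vertex with an embedded neighbour lies in $B$ and is at distance $2$ from exactly one vertex of $J'$.

Suppose that $z$ is next. If $z\in B$, then only vertices of $B$ have been embedded. So by \ref{F2} and~\eqref{eq:inv}, the set $C(z)$ has at least $\lambda m-2\alpha m$ unused vertices. If $z\notin B$, then every vertex embedded since $S(z)$ was defined lies in $[z-\zeta n,z)$. So $C(z)$ has at least $\lambda\eta m/2-\zeta n$ unused vertices. In both cases this is more than $\Delta\sigma m$.

Every unembedded neighbour $y$ of $z$ has $|C(y)|\ge\lambda\eta m/2>\sigma m$. By \ref{R} we can therefore choose an unused $\pi(z)\in C(z)$ that preserves~\eqref{eq:inv}. At the end all neighbours of each $z\in I$ are embedded, and $|C(z)|\ge\lambda m$, as required.
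\end{proof}

Exactly $|I|$ vertices of $G$ are now unused; label them $v_z$ for $z\in I$. For each $z\in I$, choose $x_z\in J'$ whose placement absorbs $(v_z,C(z))$, where $C(z)$ is the set in Claim~\ref{cl:greedy}. Any such vertex has $f(x_z)=f(z)$. So by \ref{F2} and Claim~\ref{cl:abs} we can greedily choose the $x_z$ to be distinct. Send $z$ to $\pi(x_z)$ and send $x_z$ to $v_z$, for all $z\in I$, and keep all other images. This is a bijection $V(H)\to V(G)$. As $I\cup J$ is independent, no neighbour of any $z$ or $x_z$ has moved. The edges at $z$ are preserved since $\pi(x_z)\in C(z)$, and the edges at $x_z$ are preserved by the definition of absorbing. Hence $G$ contains $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove a slightly more general statement.

\begin{theorem}\label{thm:F}
Let $F$ be an oriented graph with maximum degree at most $r-1$. Theorem~\ref{thm:main} holds with the hypothesis $\chi_o(H)\le r$ replaced by the existence of a homomorphism $H\to F$, where $\beta$ and $n_0$ may now also depend on $F$.
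\end{theorem}

\begin{proof}
Let $\gamma:=\ep/2$ and $c:=\gamma^{|F|}$, and choose $1/n_0\ll\beta\ll\zeta\ll\gamma,c,1/\Delta,1/r,1/|F|$. By Lemma~\ref{lem:scatter}, $H$ satisfies the hypotheses of Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:F} to each of the finitely many tournaments on at most $r$ vertices, and take the smallest $\beta$ and the largest $n_0$.
\end{proof}

\section{Balanced oriented graphs -- Proof of Theorem~\ref{thm:balanced}}\label{sec:bal}

We regard $\ZZ$ as the oriented graph with an edge from $i$ to $i+1$ for all $i$, and call its vertices \emph{levels}. Every balanced $H$ has a homomorphism $g:H\to\ZZ$. Indeed, fix a root in each component, and let $g(x)$ be the number of forward edges minus the number of backward edges on any path from the root to $x$. A homomorphism from an interval of $\ZZ$ to $R$ is a \emph{walk} on that interval.

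The number of levels used by $g$ may grow with $n$, so Lemma~\ref{lem:scatter} does not apply. However, only boundedly many levels contain more than a given proportion of $H$, and only at these levels does the walk have to vary. The next lemma lets us vary a walk without disturbing distant levels.

\begin{lemma}\label{lem:cone}
Let $R$ be $(2,\gamma)$-dense, and consider a chain of length at most $s$ of walks on $[a,b]$. There is a chain of length at most $3s^2$ of walks on $[a-s,b+s]$ that never changes the levels $a-s$ and $b+s$, and whose restriction to $[a,b]$ is the given chain with some terms repeated.
\end{lemma}

\begin{proof}
Suppose that the chain changes level $b$ exactly $u$ times, and let $X_0,\dots,X_u$ be the successive images of $b$. If $u=0$, send $b+1$ to a fixed out-neighbour of $X_0$. Otherwise use Fact~\ref{fact:large} to choose $Y_j\in N^+(X_{j-1})\cap N^+(X_j)$ for each $j\in[u]$. Start with $b+1$ at $Y_1$. For each $j<u$, insert a step that moves it to $Y_{j+1}$ directly after the $j$th change of $b$.

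This gives a chain on $[a,b+1]$ that changes level $b+1$ at most $\max\{u-1,0\}$ times. After $s$ such extensions the last level never changes. Do the same on the left, using in-neighbourhoods. Each of the $2s$ extensions adds at most $s$ steps.
\end{proof}

\begin{lemma}\label{lem:balscatter}
Let $1/n\ll\beta\ll\zeta<1$, and let $H$ be a balanced oriented graph on $n$ vertices with bandwidth at most $\beta n$. Then $H$ has a $(\gamma^4,\zeta)$-scattered random homomorphism to every $(2,\gamma)$-dense digraph $R$.
\end{lemma}

\begin{proof}
Fix a homomorphism $g:H\to\ZZ$, and define the \emph{mass} of $K\subseteq\ZZ$ to be $|g^{-1}(K)|/n$. Let $\ell:=\lceil2/\zeta\rceil$ and $\theta:=\zeta^2/20$. Define
\[
\rho_0:=1,\qquad s_k:=\ell\,2^{3\rho_k},\qquad\rho_{k+1}:=2\rho_k+2s_k+10.
\]

\begin{claim}\label{cl:bands}
There are an integer $0\le k\le\theta^{-2}$ and finitely many disjoint finite intervals of $\ZZ$, called heavy and light bands, such that
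\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} the levels outside the bands have total mass at most $\zeta/2$;
\item\label{B2} each light band has mass at most $\zeta$, and there are at least three levels between any two light bands;
\item\label{B3} there are at most $1/\theta$ heavy bands, each has at most $3\rho_k-2$ levels, and each is at distance at least $2s_k+10$ from every other band.
\end{enumerate}
\end{claim}

\begin{proof}
Let $L$ be the set of levels of mass greater than $\theta$, so $|L|\le1/\theta$. Let $U_k$ be the set of levels $i$ with $\rho_k\le|i-y|<\rho_{k+1}$ for some $y\in L$. Each level lies in at most $|L|$ of these sets. So for some $k\le\theta^{-2}$ the mass of $U_k$ is at most $\theta$. In particular $U_k\cap L=\emptyset$, so two levels of $L$ are at distance either less than $\rho_k$ or at least $\rho_{k+1}$. As $\rho_{k+1}>2\rho_k$, being at distance less than $\rho_k$ is an equivalence relation on $L$. For each class, the levels at distance less than $\rho_k$ from it form an interval with at most $3\rho_k-2$ elements. These are the heavy bands.

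Let $O$ be the set of levels in $[\min g,\max g]$ at distance at least $\rho_{k+1}$ from every level of $L$. Scan each maximal interval of $O$ from left to right, adding levels to a light band. As soon as its mass reaches $\zeta/2$, close the band, discard the next three levels and start a new band. The last band of the interval is closed when the interval ends. Each level of $O$ has mass at most $\theta$, so \ref{B2} holds. The definition of $\rho_{k+1}$ gives \ref{B3}. At most $6/\zeta$ levels are discarded, and every other level of positive mass outside the bands lies in $U_k$. As $6\theta/\zeta+\theta\le\zeta/2$, we obtain \ref{B1}.
\end{proof}

Let $t:=|R|$. Corollary~\ref{cor:uniform}, applied to a single edge, gives a random edge of $R$ with both ends uniform. Let $p(X,Y)$ be $t$ times the probability that this edge is $XY$. The matrix $p$ is doubly stochastic, and for every $X$ and every type $A$,
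\[
\sum_{Y\in A^+}p(X,Y)\ge\gamma^2\qquad\text{and}\qquad\sum_{W\in A^-}p(W,X)\ge\gamma^2.
\]
A \emph{random walk} $\phi$ on a finite interval starts at a uniform vertex and has transition matrix $p$. For every level $i$ other than the two ends, $\phi(i)$ is uniform and
\begin{equation}\label{eq:walk}
\PP\big(\phi(i-1)\in A^-,\ \phi(i)=X,\ \phi(i+1)\in A^+\big)\ge\gamma^4/t.
\end{equation}

For a band $K$, let $K^+$ be $K$ extended by one level on each side. For each light band $K$, take one random walk $\phi_K$ on $K^+$. For each heavy band $K$, take $\ell$ random walks $\phi_{K,1},\dots,\phi_{K,\ell}$ on $K^+$. All these walks are independent.

Let $K$ be heavy. By Lemma~\ref{lem:chain} and \ref{B3}, there is a chain of length at most $s_k$ that visits $\phi_{K,1},\dots,\phi_{K,\ell}$ in order. Let $K^*$ be $K^+$ extended by $s_k$ levels on each side. Lemma~\ref{lem:cone} gives a chain on $K^*$ of length at most $3s_k^2$ that fixes both end levels and visits, in order, extensions $\phi^*_{K,1},\dots,\phi^*_{K,\ell}$ of these walks.

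For $j\in[\ell]$, let $\phi_j$ equal $\phi_K$ on $K^+$ for light $K$, and $\phi^*_{K,j}$ on $K^*$ for heavy $K$. By \ref{B2} and \ref{B3}, there is at least one level between any two of these intervals. Also, the images of their end levels do not depend on $j$. We fill each gap from left to right, sending its last level to an out-neighbour of the previous image that is also an in-neighbour of the next one. This is possible by Fact~\ref{fact:large}. We fill the two infinite ends greedily. Using the same filling for all $j$, we obtain homomorphisms $\phi_1,\dots,\phi_\ell:\ZZ\to R$.

Changing the heavy bands one after another joins $\phi_j$ to $\phi_{j+1}$ by a chain of length at most $3s_k^2/\theta$. This is bounded in terms of $\zeta$ alone. So Lemma~\ref{lem:glue} applies, and gives fixed sets $Q_1,\dots,Q_\ell$ and a random homomorphism $f:H\to R$. We show that $f$ is scattered, using the sets
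\[
g^{-1}(K)\cap(Q_1\cup\dots\cup Q_\ell)\quad(K\text{ light})\qquad\text{and}\qquad g^{-1}(K)\cap Q_j\quad(K\text{ heavy},\ j\in[\ell]).
\]
Each has size at most $\zeta n$, and together they miss at most $\zeta n/2+n/\ell\le\zeta n$ vertices. So \ref{S1} holds. If $P$ is one of these sets, then $g(N[P])\subseteq K^+$, and on $N[P]$ the map $f$ equals $\phi_K\circ g$ or $\phi_{K,j}\circ g$ respectively. Different sets use different random walks, which gives \ref{S2}. Finally, \ref{S3} follows from the uniformity of the walks and~\eqref{eq:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $\gamma:=\ep/2$ and choose $1/n_0\ll\beta\ll\zeta\ll\gamma,1/\Delta$. By Lemma~\ref{lem:balscatter} we may apply Lemma~\ref{lem:embed} with $r=2$ and $c=\gamma^4$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}

We have found the asymptotic semidegree threshold for spanning oriented graphs of bounded degree and sublinear bandwidth in three classes. It is $1-1/r$ for oriented chromatic number $r$, it is $1-1/(2r)$ for chromatic number $r$, and it is $1/2$ for balanced oriented graphs. An oriented graph is balanced exactly when it has a homomorphism to an oriented forest. This suggests a common generalization of Theorems~\ref{thm:main} and~\ref{thm:balanced}.

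\begin{question}
Does Theorem~\ref{thm:main} hold if, instead of $\chi_o(H)\le r$, we assume that $H$ has a homomorphism to an oriented graph, of any order, whose blocks have at most $r$ vertices?
\end{question}

The theorem of~\cite{CDKM} on transitive tournament factors only needs a bound on the total degree $d^+(v)+d^-(v)$. Our proof of Lemma~\ref{lem:LP} uses the two degrees separately.

\begin{question}
Suppose that $H$ in Theorem~\ref{thm:main} has a homomorphism to the transitive tournament on $r$ vertices. Is minimum total degree $2(1-1/r+\ep)n$ enough?
\end{question}

Finally, Treglown~\cite{Tr12} asked whether $\delta^0(G)\ge kn/(k+1)$ forces the $k$th power of a \emph{directed} Hamilton cycle; see~\cite{DHLMPT,WWY} for recent work. Corollary~\ref{cor:special} gives this bound asymptotically for all periodic orientations. It does not answer Treglown's question, since for large $n$ the consistent orientation has oriented chromatic number at least $2k+1$. By Lemma~\ref{lem:embed}, an asymptotic answer would follow from a positive answer to the next question.

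\begin{question}
Given $k\ge 2$ and $\gamma>0$, is there $c>0$ such that, for every $\zeta>0$ and all large $n$, the $k$th power of the directed $n$-cycle has a $(c,\zeta)$-scattered random homomorphism to every $(k+1,\gamma)$-dense digraph?
\end{question}

\end{document}
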